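\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bms}{\beta_{\rm ms}}
\newcommand{\bout}{\beta_{\rm out}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The order of the multiset dimension of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiset dimension of a graph is the least size of a set $R$ such that distinct vertices have distinct multisets of distances to $R$; it is infinite if there is no such set. We study it for $G(n,p)$ with average degree $\Theta(n^x)$. For every fixed $x\le 10^{-3}$ we determine it up to a constant factor, closing a polynomial gap between the bounds of Eide and Pra\l at. We also show that it is finite for $x\le 1/6$ and infinite for $1/3<x<1/2$.
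\end{abstract}

\maketitle

\section{Introduction}

Given a connected graph $G=(V,E)$ of order $n$ and a set $R\subseteq V$, assign to each vertex $v$ the multiset of the distances $\dist(v,w)$, $w\in R$. The set $R$ is \emph{multiset resolving} if these $n$ multisets are distinct, and \emph{outer multiset resolving} if those assigned to the vertices of $V\setminus R$ are distinct. The least sizes of such sets are the \emph{multiset dimension} $\bms(G)$ and the \emph{outer multiset dimension} $\bout(G)$. Thus $\bout(G)\le\bms(G)$. A graph need not have a multiset resolving set, in which case we put $\bms(G)=\infty$. Also, adding a vertex to a multiset resolving set may destroy the property.

The multiset dimension was introduced by Saenpholphat~\cite{Sae} and, independently, by Simanjuntak, Siagian and Vetr\'{\i}k~\cite{SSV}, who observed that it is infinite for all graphs of diameter two other than a path. The outer version is due to Gil-Pons, Ram\'{\i}rez-Cruz, Trujillo-Rasua and Yero~\cite{GRTY}. Hakanen and Yero~\cite{HY} proved that computing $\bms$ is NP-hard, and that multiset resolving sets coincide with the so-called ID-colourings. Many further results can be found in the survey of Farhan, Klav\v zar, Kuziak and Yero~\cite{FKKY}.

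\bigskip

Our subject is the binomial random graph $G(n,p)$, in which the pairs of elements of $V=[n]$ are edges independently with probability $p=p(n)$. We write $d=pn$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$, and \emph{with overwhelming probability} (w.o.p.) if its probability is $1-n^{-\omega(1)}$.

The classical metric dimension, in which the distances to $R$ form a vector rather than a multiset, was studied for $G(n,p)$ by Bollob\'as, Mitsche and Pra\l at~\cite{BMP} and, for smaller $p$, by D\'{\i}az, Hartle and Moore~\cite{DHM}. The multiset dimension of $G(n,p)$ was taken up by Eide and Pra\l at~\cite{EP}. Let $d=\Theta(n^x)$ with $x$ fixed, let $k=\lfloor 1/x\rfloor$, and put
$$
f_x(z)=\sum_{i=0}^{k}\max\{ix+z-1,0\}.
$$
Define $y_1$ and $y_4$ by $f_x(y_1)=1$ and $f_x(y_4)=4$. It is shown in~\cite{EP} that a.a.s.\ $\bms=O(n^{y_4})$ if $x\le1/8$, that $\bms=\Omega(n^{y_1})$ if $x\le 1/2$, and that $\bms=\infty$ if $x>1/2$. Two problems are left open there. The bounds differ by a power of $n$ for every $x\le 1/8$, and for $1/8<x\le1/2$ it is not decided whether $\bms$ is finite.

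\bigskip

We solve the first problem for all $x\le10^{-3}$, and the second for $1/8<x\le1/6$ and for $1/3<x<1/2$. Let us first explain where the answer comes from. If $|R|=r$, then a typical vertex has about $\mu_i=rd^i/n$ elements of $R$ within distance $i$. These counts fluctuate for two reasons. Each has its own sampling error, of order $\sqrt{\mu_i}$. In addition, the balls around a vertex may be larger or smaller than average, by a relative amount of order $d^{-1/2}$, and this rescales all the counts together. Hence most multisets lie in a set of about
$$
\Phi=\sqrt{\mu_{k-1}}\ \prod_{i\le k}\sqrt{\max\{1,\mu_i\}}
$$
possibilities, and $R$ should be resolving with probability $\exp(-\Theta(n^2/\Phi))$. Since there are $\exp(\Theta(r\log n))$ candidates for $R$, resolving sets should appear when $n^2/\Phi$ drops to the order of $r\log n$. At that point a typical set still leaves polynomially many pairs undistinguished, so a resolving set cannot be found simply by taking a random one.

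\begin{theorem}\label{thm:main}
Let $x\in(0,1/2)$ be fixed, let $k=\lfloor1/x\rfloor$, and let $G\in G(n,p)$, where $d=pn=\Theta(n^x)$. Then the following hold a.a.s.
\begin{itemize}
\item[(i)] Suppose that $x\le10^{-3}$. Let $y\in(0,1)$ be the unique solution of
$$
f_x(y)+3y+(k-1)x=5,
$$
and let $j$ be the number of integers $i\le k$ with $ix+y>1$. Then both $\bms(G)$ and $\bout(G)$ are
$$
\Theta\left(n^{y}(\log n)^{-2/(j+3)}\right).
$$
\item[(ii)] If $x\le1/6$, then $\bms(G)<\infty$.
\item[(iii)] If $x>1/3$, then $\bms(G)=\infty$ and $\bout(G)=(1-o(1))n$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:y}
Comparing the sum with an integral, for $x\le z\le1$ we have
\begin{equation}\label{eq:f}
\frac{(z-x)^2}{2x}\le f_x(z)\le z+\frac{z^2}{2x}.
\end{equation}
In (i) we have $f_x(y)>1$, so $y>40x$, and therefore $f_x(y)<4$ and $y<0.091$. Hence $y_1<y<y_4$, and neither of the earlier bounds is tight. For example, if $x=10^{-3}$, then $y_1=0.0442\ldots$, $y=0.0860\ldots$ and $y_4=0.0889\ldots$
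\end{remark}

We have not optimized the constant $10^{-3}$, but our proof of (i) does need $y$ to be small. The order of $\bms$ for larger $x$ remains open, as does its finiteness for $1/6<x\le1/3$ and for $x=1/2$.

For the lower bound in (i) we use the scheme of~\cite[Section~4]{BMP}: expose the surroundings of a candidate set, and show that it fails with probability so close to $1$ that a union bound applies. In~\cite{BMP} this is done with Suen's inequality~\cite{Suen}. We prove an estimate that is two-sided, with relative error $o(1)$, and so gives the upper bound as well, by the second moment method.

\section{Expansion properties}

Except in Theorem~\ref{thm:infinite}, we assume that $d=\Theta(n^x)$ and $k=\lfloor1/x\rfloor\ge2$, so that $d^k=O(n)$. Implicit constants depend only on $x$ and on the constants in $d=\Theta(n^x)$. We use Chernoff's bounds for binomial and hypergeometric variables (see~\cite[Chapter~2]{JLR}) freely. We also use the following fact: a sum of independent Bernoulli variables with variance $\sigma^2$ takes any given value with probability
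\begin{equation}\label{eq:anti}
O\left(1/\max\{1,\sigma\}\right).
\end{equation}
This follows by Fourier inversion, since the characteristic function at $u$ has modulus at most $\exp(-\sigma^2(1-\cos u))$.

Let $B_i(T)$ be the set of vertices within distance $i$ of a set $T$. For $v\in T$ let
$$
D_i(v,T)=B_i(v)\setminus\big(B_{i-1}(v)\cup B_i(T\setminus\{v\})\big),
$$
and for vertices $u,v$ let $g_i(u,v)=|B_i(u)|-|B_i(v)|$. Finally, put $\psi(b)=n(1-(1-p)^b)$. The first lemma refines the estimates for balls used in~\cite{BMP,EP}.

\begin{lemma}\label{lem:balls}
W.o.p., for all $T\subseteq V$ with $1\le|T|\le4$ and all $0\le i<k$,
\begin{equation}\label{eq:rec}
|B_{i+1}(T)|=\psi(|B_i(T)|)+O(d^{(i+1)/2}\log n).
\end{equation}
Call $G$ \emph{typical} if this holds. In a typical graph, for all such $T$, all $v\in T$, all $u\in V$ and all $1\le i\le k$:
\begin{itemize}
\item[(i)] $|B_i(T)|=O(d^i)$, $|D_i(v,T)|=\Theta(d^i)$ and $|V\setminus B_k(v)|=\Omega(n)$. If $d^i=o(n)$, then $|B_i(T)|=(|T|+o(1))d^i$.
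\item[(ii)] $|g_i(u,v)|=O\big(d^{i-k}|g_k(u,v)|+d^{(i-1)/2}\log n\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each vertex outside $T$ an infinite sequence of independent coins with success probability $p$. Run breadth-first search from $T$, letting the $m$th coin of a still undiscovered vertex decide whether it is joined to the $m$th processed vertex. Let $N(b)$ be the number of vertices with a success among their first $b$ coins. Then $|B_{i+1}(T)|=|T|+N(|B_i(T)|)$. Each $N(b)$ is binomial with mean $\psi(b)+O(1)$, and $\psi(b)\le db$. So w.o.p.\ $N(b)=\psi(b)+O(\sqrt{db}\log n)$ for all $1\le b\le n$, and \eqref{eq:rec} follows by induction on $i$.

For $b=O(d^{k-1})$ we have $\psi(b)=db(1+O(pb))$, $\psi'(b)=\Theta(d)$ and $n-\psi(b)=\Omega(n)$. Since
$$
|D_i(v,T)|\ge|B_i(T)|-|B_i(T\setminus\{v\})|-|B_{i-1}(v)|,
$$
this gives (i). It also gives $|g_i|=O(|g_{i+1}|/d+d^{(i-1)/2}\log n)$ for $i<k$, and (ii) follows by iteration.
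\end{proof}

Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and put $\bar A=A-pJ$. It is known (see~\cite[Theorem~5.2]{LR}) that if $d\ge\log n$, then a.a.s.\ the operator norm of $\bar A$ satisfies
\begin{equation}\label{eq:spec}
\|\bar A\|=O(\sqrt d).
\end{equation}

\begin{lemma}\label{lem:sets}
A.a.s.\ the following hold for all $0\le h\le k$.
\begin{itemize}
\item[(i)] If $|Z|d^h\le n/\log^2 n$, then $|B_h(Z)|=(1+o(1))|Z|d^h$, and $(1-o(1))|Z|d^h$ vertices lie in exactly one of the balls $B_h(v)$, $v\in Z$.
\item[(ii)] If $|W||Z|\le n$, then $\sum_{z\in Z}|B_h(z)\cap W|^2=O(|W|d^h)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|Z|d\le n/\log n$, then $|B_1(Z)\setminus Z|$ is binomial with mean $(1+o(1))d|Z|$. It deviates from its mean by a fraction $1/\log n$ with probability $\exp(-\Omega(d|Z|/\log^2n))$. A union bound and iteration give the first assertion of (i). The second follows because the number in question is at least $2|B_h(Z)|-\sum_{v\in Z}|B_h(v)|$.

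For (ii), assume \eqref{eq:spec} and that all degrees are at most $2d$. We have
$$
A^m-\bar A^m=\sum_{i<m}A^i(pJ)\bar A^{m-1-i},
$$
and the absolute row and column sums of $A$ and $\bar A$ are at most $3d$. Hence every entry of $(A^m-\bar A^m)\one_W$ is $O(|W|d^m/n)$. As $|B_h(z)\cap W|\le\sum_{m\le h}(A^m\one_W)(z)$, the sum in (ii) is
$$
O\left(|W|d^h+|Z||W|^2d^{2h}/n^2\right)=O(|W|d^h).\qedhere
$$
\end{proof}

For $R\subseteq V$, the \emph{signature} of $v$ is $Y(v)=(Y_1(v),\dots,Y_k(v))$, where $Y_i(v)=|B_i(v)\cap R|$. Two distinct vertices \emph{collide} if their signatures are equal. If no two vertices collide, then $R$ is multiset resolving. For real $r\ge1$ put
$$
\mu_i=\frac{rd^i}{n},\qquad q=q(r)=\prod_{i=1}^k\max\{1,\mu_i\}^{-1/2},\qquad \Phi(r)=\frac{\max\{1,\mu_{k-1}\}^{1/2}}{q}.
$$
If $r=n^z\le n$, then $q=\Theta(n^{-f_x(z)/2})$. The level-by-level argument in the next proof is taken from~\cite[Section~3]{EP}.

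\begin{lemma}\label{lem:random}
Fix a graph $G$, a set $W\subseteq V$ and $\theta\le1/2$, and let $r=\theta|W|$. Suppose that $\theta|B_k(v)\cap W|=O(\mu_k)$ for all $v$, and that $\theta|D_i(v,T)\cap W|=\Omega(\mu_i)$ whenever $v\in T$, $|T|\le3$ and $\mu_i\ge1$. Let $R$ contain each element of $W$ independently with probability $\theta$. Then, for distinct vertices $u,u',v$ and for $\mathbf a,\mathbf a'\in\mathbb Z^k$:
\begin{itemize}
\item[(i)] $\Prob(Y(u)-Y(v)=\mathbf a)=O\big(q\min\{1,\mu_k/(\xi-a_k)^2\}\big)$, where $\xi=\E[Y_k(u)-Y_k(v)]$;
\item[(ii)] $\Prob(Y(u)-Y(v)=\mathbf a,\ Y(u')-Y(v)=\mathbf a')=O(q^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=\{u,v\}$. The sets $D_i=D_i(u,T)$ are disjoint. Reveal $R$ outside them, and then on $D_1,\dots,D_k$ in turn. When $D_i$ is reached, $Y_i(u)-Y_i(v)$ is a known number plus $|R\cap D_i|$. So \eqref{eq:anti} gives the bound $O(q)$.

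Now split $W$ into two parts, dividing each $D_i\cap W$ as evenly as possible. The bound $O(q)$ remains valid if we condition on the intersection of $R$ with either part. If $Y_k(u)-Y_k(v)=a_k$, then the contribution of one of the parts to this difference deviates from its mean by at least $|\xi-a_k|/2$. Each contribution has variance $O(\mu_k)$, so (i) follows from Chebyshev's inequality.

For (ii), take $T=\{u,u',v\}$ and repeat the first argument with the disjoint sets $D_1(u,T)$, $D_1(u',T)$, $D_2(u,T)$, $D_2(u',T),\dots$, in this order.
\end{proof}

\section{The probability of having no collision}\label{sec:collision}

We begin with a general Poisson estimate. Suppose that some pairs of vertices are designated \emph{free}, and that these are present independently with probability $p$. A \emph{pattern} $\gamma=(Q,F)$ consists of a nonempty vertex set $Q$ and a set $F$ of free pairs meeting $Q$. It \emph{occurs} if the present free pairs meeting $Q$ are exactly those of $F$; we denote this event by $\gamma$ too. The \emph{support} $U(\gamma)$ consists of $Q$ and the ends of the pairs in $F$. For a finite indexed family $\Gamma$ of patterns, let $\mathcal N(\Gamma)$ be the event that no member occurs, and put
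$$
\lambda=\sum_{\gamma\in\Gamma}\Prob(\gamma),\qquad
\delta=\max_{z}\sum_{\gamma\in\Gamma:\ z\in U(\gamma)}\Prob(\gamma),\qquad
\Delta=\sum\Prob(\gamma\cap\gamma').
$$
The last sum is over pairs of distinct members whose supports meet. The proof below combines the lopsided local lemma of Erd\H os and Spencer~\cite{ES} with the proof of Janson's inequality by Boppana and Spencer~\cite{BS}. Two-sided estimates of this type were obtained by Suen~\cite{Suen} and by Lu and Sz\'ekely~\cite{LS}.

\begin{lemma}\label{lem:poisson}
Suppose that all supports in $\Gamma$ have size at most $s$, that $s\delta\le1/8$, and that $ps^2\le1/2$.
\begin{itemize}
\item[(i)] If $\Gamma'\subseteq\Gamma$ and $\gamma$ is any pattern with $|U(\gamma)|\le2s$, then
$$\Prob(\gamma\mid\mathcal N(\Gamma'))\le(1+8s\delta)\Prob(\gamma)\le2\Prob(\gamma).$$
\item[(ii)] $\Prob(\mathcal N(\Gamma))=\exp\big(-\lambda+O(\lambda s\delta+\lambda^2ps^2+\Delta)\big)$.
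\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=(Q,F)$, and let $\Gamma''$ consist of the members of $\Gamma'$ whose supports avoid $U(\gamma)$. Let $\mathcal N^\circ$ be the event that no member of $\Gamma''$ occurs after all free pairs meeting $Q$ have been deleted. This event is independent of $\gamma$. It is contained in $\mathcal N(\Gamma'')$, since the deletion cannot destroy a member of $\Gamma''$. If $\gamma$ occurs, then all deleted pairs lie inside $U(\gamma)$, so $\mathcal N^\circ$ holds exactly when $\mathcal N(\Gamma'')$ does. Therefore
\begin{equation}\label{eq:lop}
\Prob(\gamma\mid\mathcal N(\Gamma''))=\Prob(\gamma)\,\Prob(\mathcal N^\circ\mid\mathcal N(\Gamma''))\le\Prob(\gamma).
\end{equation}

We prove (i) by induction on $|\Gamma'|$. The induction also shows that $\Prob(\mathcal N(\Gamma'))>0$, as $2\delta<1$. If $\Gamma''=\Gamma'$, then \eqref{eq:lop} suffices. Otherwise the induction hypothesis gives
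$$
\Prob(\mathcal N(\Gamma')\mid\mathcal N(\Gamma''))\ge1-\sum_{\gamma'\in\Gamma'\setminus\Gamma''}2\Prob(\gamma')\ge1-4s\delta,
$$
and so $\Prob(\gamma\mid\mathcal N(\Gamma'))\le\Prob(\gamma)/(1-4s\delta)$, as required.

For (ii), let $\gamma\in\Gamma\setminus\Gamma'$. If $\mathcal N(\Gamma'')$ holds but $\mathcal N^\circ$ does not, then $(Q',F'\cup F'')$ occurs for some $\gamma'=(Q',F')\in\Gamma''$ and some nonempty set $F''$ of free pairs between $Q$ and $Q'$. For a given $\gamma'$, these patterns have supports of size at most $2s$, and their total probability is at most $((1-p)^{-s^2}-1)\Prob(\gamma')$. By (i), $\Prob(\mathcal N^\circ\mid\mathcal N(\Gamma''))\ge1-O(\lambda ps^2)$.

The intersection of two members of $\Gamma$ is either empty or a pattern with support of size at most $2s$. So, by \eqref{eq:lop} and (i),
\begin{align*}
\Prob(\gamma\mid\mathcal N(\Gamma'))
&\ge\Prob(\gamma\mid\mathcal N(\Gamma''))-\sum_{\gamma'\in\Gamma'\setminus\Gamma''}\Prob(\gamma\cap\gamma'\mid\mathcal N(\Gamma''))\\
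&\ge(1-O(\lambda ps^2))\Prob(\gamma)-2\sum_{\gamma'\in\Gamma'\setminus\Gamma''}\Prob(\gamma\cap\gamma').
\end{align*}
Finally, order $\Gamma$ and write $\Prob(\mathcal N(\Gamma))=\prod_i\big(1-\Prob(\gamma_i\mid\mathcal N(\{\gamma_1,\dots,\gamma_{i-1}\}))\big)$. The last display bounds this product from above, and (i) bounds it from below.
\end{proof}

\bigskip

For the rest of this section let $x\le10^{-3}$. Define $r_*$ by
$$
r_*\Phi(r_*)\log n=n^2.
$$
The equation for $y$ says that $n^y\Phi(n^y)=\Theta(n^2)$. Dividing $n^y$ by a polylogarithmic factor $L$ divides $r\Phi(r)$ by $\Theta(L^{(j+3)/2})$. Hence $r_*=\Theta(n^y(\log n)^{-2/(j+3)})$.

Call $r$ \emph{moderate} if $r\le n^{0.091}$ and $q(r)\le n^{-0.49}$. Every constant multiple of $r_*$ is moderate. If $r=n^z$ is moderate, then $f=f_x(z)\ge0.97$, so \eqref{eq:f} gives $40x\le z\le0.047f$. Consequently,
\begin{equation}\label{eq:moderate}
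1\le\mu_{k-1}=O(r/d),\qquad r^{17/2}d^6q=o(1),\qquad r^{10}d^7=o(n).
\end{equation}

Fix a moderate $r$ and a set $W\subseteq V$ with $r\le|W|\le rd$. Let $t$ be the largest integer with $r^{7/2}d^{t+2}\le n$, and put
$$
\ell=k-t,\qquad s=2(4d)^\ell=O(r^{7/2}d^3).
$$
Let $C=B_t(W)$, let $S$ be the set of vertices at distance exactly $t$ from $W$, and let $V'=V\setminus C$. We call $G[C]$ the \emph{core}, and write $\dist_C$ for distance in it. Given the core, the pairs inside $V'$ and the pairs between $V'$ and $S$ are edges independently with probability $p$. These will be the free pairs; there are no other edges outside the core. For $w\in W$ and $z\in S$, let
$$
P_w=\{z\in S:\ w\text{ is the only vertex of }W\text{ with }\dist_C(z,w)=t\},
$$
$$
c_h(z)=|\{w\in W:\ \dist_C(z,w)\le h\}|.
$$
Call $w$ \emph{rich} if $|P_w|\ge d^t/2$. Lemmas~\ref{lem:balls} and~\ref{lem:sets} show that a.a.s., simultaneously for all choices of $r$ and $W$, the core is \emph{good}, in the following sense:
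\begin{itemize}
\item[(C1)] its degrees are at most $2d$, and so $|C|=O(|W|d^t)=O(nr^{-5/2}/d)$;
\item[(C2)] all but $o(|W|)$ vertices of $W$ are rich;
\item[(C3)] $\sum_{z\in S}c_h(z)^2=O(|W|d^h)$ for $0\le h\le k$.
\end{itemize}
From now on we condition on a good core. The graph $G'=G[V']$ is a binomial random graph on $(1-O(r^{-5/2}))n$ vertices, so it is typical w.o.p. We write $B'_i$ and $D'_i$ for the sets $B_i$ and $D_i$ taken in $G'$.

For $v\in V'$ and $w\in W$, let $\rho(v,w)$ be the least length of a path from $v$ to $w$ that never steps from $C$ to $V'$. For $R\subseteq W$, define the \emph{reduced signature} $Y^*(v)$ by
$$
Y_i^*(v)=|\{w\in R:\ \rho(v,w)\le i\}|,\qquad 1\le i\le k.
$$
A \emph{detour} is a path of length at most $k$ from $V'$ to $W$ that does step from $C$ to $V'$. A vertex $v\in V'$ is \emph{direct} if no detour starts at $v$; then $Y(v)=Y^*(v)$. Build a detour backwards from $W$. Each step has at most $3d$ continuations in expectation, and a step from $V'$ to $C$ has at most $p|C|$. So the expected number of detours is $O(|W|d^{k-1}p|C|)=O(nr^{-3/2})$. By symmetry, for each $v\in V'$,
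\begin{equation}\label{eq:detour}
\E[\text{number of detours starting at }v]=O(r^{-3/2}).
\end{equation}

Let $\alpha>0$ be a small constant, to be restricted in the proofs of Theorem~\ref{thm:upper} and Lemma~\ref{lem:birthday}. We need three more definitions.
\begin{itemize}
\item A set $R\subseteq W$ is \emph{admissible} if $r/2\le|R|\le2r$ and at most $\alpha|R|/2$ of its vertices are not rich.
\item Two admissible sets are \emph{far apart} if they have at most $\alpha r/8$ common vertices.
\item A vertex $v\in V'$ is \emph{open} for $R$ if $Y_k^*(v)\le(1-\alpha)|R|$.
\end{itemize}
For distinct $u,v\in V'$, let $I(R,uv)$ be the event that $u$ and $v$ are open for $R$ and $Y^*(u)=Y^*(v)$.

\begin{lemma}\label{lem:anti}
Condition on a good core, on a typical $G'$, and on the presence of at most $2k$ given edges between $V'$ and $S$. Let $R$ and $R'$ be admissible sets that are equal or far apart.
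\begin{itemize}
\item[(i)] $\Prob(I(R,uv))=O(q)$, and $\Prob(u\text{ is open and }Y^*(u)=\mathbf a)=O(q)$ for every vector $\mathbf a$.
\item[(ii)] If $(R,\{u,v\})\ne(R',\{u',v'\})$, then $\Prob(I(R,uv)\cap I(R',u'v'))=O(q^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (ii); the same argument with only the first block below gives (i). If the two pairs differ, we may assume that $u'\notin\{u,v\}$, and we put $R''=R'$. Otherwise we take $u'=u$ and $R''=R'\setminus R$. If both events hold, then at least $\alpha r/8$ rich vertices $w\in R$ have $\rho(u,w)>k$, and at least $\alpha r/8$ rich vertices $w\in R''$ have $\rho(u',w)>k$.

Let $T=\{u,v,u',v'\}$. In stage $i=0,1,\dots,\ell-1$ we reveal the edges from $B'_i(T)\setminus B'_{i-1}(T)$ to $S$. After stage $i$ we know, for all $z\in T$ and $w\in W$, whether $\rho(z,w)\le m$, where $m=t+i+1$.

Let $i\ge1$, and let $\tilde D(z)$ be $D'_i(z,T)$ without the ends of the given edges. Then $|\tilde D(z)|=\Theta(d^i)$. An edge between $\tilde D(z)$ and $P_w$ forces $\rho(z,w)\le m$, and it has no effect on the statement $\rho(z',w')\le m$ for any other $(z',w')\in T\times W$. If $w$ is rich, then $p|\tilde D(z)||P_w|=\Theta(d^m/n)=O(1)$. So the indicator that there is such an edge has variance $\Theta(d^m/n)$.

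In stage $i$ we hold back two disjoint blocks of pairs: those between $\tilde D(u)$ and $P_w$ for rich $w\in R$, and those between $\tilde D(u')$ and $P_w$ for rich $w\in R''$. Reveal the other pairs of this stage. We may assume that these leave at least $\alpha r/8$ rich vertices of $R$ unreached from $u$ within $m$ steps, and likewise for $R''$ and $u'$, since otherwise the event in (ii) fails.

Now reveal the first block. For the set $R$, the difference $Y_m^*(u)-Y_m^*(v)$ does not depend on the second block. It is a known number plus a sum of independent Bernoulli variables with variance $\Omega(\mu_m)$. Next reveal the second block. The same then holds for $Y_m^*(u')-Y_m^*(v')$ and the set $R'$. By \eqref{eq:anti}, both differences vanish with conditional probability $O(1/\max\{1,\mu_m\})$. Since $\mu_m\le1$ for $m\le t+1$, the product over all stages is $O(q^2)$.
\end{proof}

A pair $uv$ is \emph{small} if $|B_\ell(\{u,v\})|\le s$. By (C1), w.o.p.\ all pairs are small. A \emph{proper collision} for $R$ is a small colliding pair of vertices of $V'$, both of which are direct and open.

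The \emph{pattern of $uv$} consists of $Q=B_{\ell-1}(\{u,v\})$ and the present free pairs meeting $Q$. Its support lies in $B_\ell(\{u,v\})$, and each of its possible values is taken exactly when that pattern occurs. A path of length at most $k$ that ends in $W$ has its last $t$ edges in the core. Hence the core and the pattern of $uv$ determine all such paths from $u$ or $v$. In particular, they determine whether $uv$ is small, whether it collides, and whether it is a proper collision.

\begin{lemma}\label{lem:nocoll}
Condition on a good core. Let $\Pi$ be a set of pairs in $V'$ such that $|\Pi|q=O(r^{3/2})$ and every vertex lies in $O(1+|\Pi|/n)$ of the pairs. For admissible $R$, let $\lambda_R$ be the expected number of proper collisions in $\Pi$, and let $\mathcal N_R$ be the event that there are none. Then, uniformly in $R$ and $R'$:
\begin{itemize}
\item[(i)] $\Prob(\mathcal N_R)=(1+o(1))e^{-\lambda_R}$;
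\item[(ii)] $\Prob(\mathcal N_R\cap\mathcal N_{R'})=(1+o(1))e^{-\lambda_R-\lambda_{R'}}$ if $R$ and $R'$ are far apart;
\item[(iii)] $\Prob(\gamma\mid\mathcal N_R)\le2\Prob(\gamma)$ for every pattern $\gamma$ with $|U(\gamma)|\le s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the possible patterns of proper collisions in $\Pi$, indexed by the set ($R$, or each of $R$ and $R'$), the pair and the pattern. Distinct members with the same set and the same pair are disjoint events. Let $\kappa$ be the maximum degree of $\Pi$, so that $\kappa q=O(q+r^{3/2}/n)$. Atypical graphs $G'$ contribute $n^{-\omega(1)}$ to $\lambda$, $\delta$ and $\Delta$, so suppose that $G'$ is typical. Given $G'$, the expected number of paths of length at most $h\le2\ell$ from any given vertex is $O(d^h)$.

By Lemma~\ref{lem:anti}(i), $\lambda=O(|\Pi|q)=O(r^{3/2})$. If $z$ is in the support of the pattern of a pair, then a path of length at most $\ell$ joins $z$ to that pair. Summing over the possible paths, and applying Lemma~\ref{lem:anti}(i) conditionally on each, we get $\delta=O(s\kappa q)$. If two supports meet, then a path of length at most $2\ell$ joins the two pairs. So Lemma~\ref{lem:anti}(ii) gives $\Delta=O(|\Pi|s^2\kappa q^2)$ in the same way. By \eqref{eq:moderate}, each of $s\delta$, $ps^2$, $\lambda s\delta$, $\lambda^2ps^2$ and $\Delta$ is
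$$
O\left(r^{17/2}d^6q+r^{10}d^7/n\right)=o(1),
$$
and Lemma~\ref{lem:poisson} applies.
\end{proof}

\section{Upper bounds}

We first prove the upper bound in Theorem~\ref{thm:main}(i), by applying the second moment method to a large family of sets that are pairwise far apart.

\begin{theorem}\label{thm:upper}
Suppose that $d=\Theta(n^x)$, where $x\le10^{-3}$, and let $G\in G(n,p)$. Then a.a.s.\ $\bms(G)=O(r_*)$.
\end{theorem}

\begin{proof}
Let $r=Kr_*$, where $K\ge1$ is a constant to be chosen. No implicit constant below depends on $K$. Fix a set $W$ of size $\lfloor rd\rfloor$, and let $\theta=r/|W|=(1+o(1))/d$. Let $\mathcal E$ be the event that $G$ is typical and that
$$
|Z\cap W|=\frac{|Z||W|}{n}+O\left(\sqrt{\frac{|Z||W|}{n}}\,\log n+\log^2n\right)
$$
whenever $Z$ is one of the sets $B_k(v)$, $V\setminus B_k(v)$ or $D_i(v,T)$ with $|T|\le3$. By symmetry we may regard $W$ as uniformly random, so $\mathcal E$ holds w.o.p. On $\mathcal E$, the hypotheses of Lemma~\ref{lem:random} are satisfied. Moreover, if $\alpha$ is small enough, then on $\mathcal E$ we have $|W\setminus B_k(v)|\ge2\alpha|W|$ for every $v$.

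A.a.s.\ the core is good and $\Prob(\mathcal E\mid\text{core})\ge1-n^{-10}$. We condition on such a core. Let $\Pi$ be the set of all pairs in $V'$. Lemma~\ref{lem:nocoll} applies, since
\begin{equation}\label{eq:n2q}
n^2q=\frac{n^2\sqrt{\mu_{k-1}}}{\Phi(r)}\le\sqrt{\mu_{k-1}}\;r_*\log n=o(r^{3/2}).
\end{equation}
For $R\subseteq W$, let $\lambda_R$ be the expected number of proper collisions, and let $\eta_R$ be the expected number of small pairs in $V$ that collide but are not proper collisions.

\smallskip
\textbf{Claim}: Let $R$ contain each element of $W$ with probability $\theta$, independently of everything else. Then $\E\eta_R=o(1)$ and $\E\lambda_R\le K_1r_*\log n$, where the constant $K_1$ does not depend on $K$.

\emph{Proof of the Claim}: By (C1) and \eqref{eq:detour}, the expected number of pairs containing a vertex of $C$ or a vertex that is not direct is $O(n^2r^{-3/2})$. These pairs do not depend on $R$. On $\mathcal E$, each of them collides with probability $O(q)$, by Lemma~\ref{lem:random}. Also, on $\mathcal E$, a direct vertex fails to be open with probability $e^{-\Omega(r)}$. So $\E\eta_R=o(1)$ by \eqref{eq:n2q}.

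Now fix $u,v\in V'$. On $\mathcal E$, the quantity $\xi$ of Lemma~\ref{lem:random} is $(r/n)g_k(u,v)+o(\sqrt{\mu_k})$. Let $m$ be the least integer with $d^m\ge r$, and put $L=d^m/\sqrt{\mu_k}=\Omega(d^{m/2})$. Let $X=g_m(u,v)-g_{m-1}(u,v)$, the difference between the sizes of the spheres of radius $m$ around $u$ and $v$. By Lemma~\ref{lem:balls}(ii), $|X|=O(L(1+|\xi|/\sqrt{\mu_k}))$. Thus, given a graph in $\mathcal E$, the vertices $u$ and $v$ collide with probability
$$
O\left(q\min\{1,L^2/X^2\}\right).
$$

Explore the graph from $u$ and $v$ to depth $m$. W.o.p.\ we process $O(d^{m-1})$ vertices. Each of them has a neighbour in $C$, or an already discovered neighbour other than its parent, with probability $O(p(|C|+d^m))$. Its number of new neighbours in $V'$ is within total variation distance $O(p(|C|+d^m))$ of a Poisson variable ${\rm Po}(d)$. The total error is $O(d^m(|C|+d^m)/n)=O(r^{-3/2})$. So $X$ is within total variation distance $O(r^{-3/2})$ of $Z_m-Z'_m$, where $(Z_i)$ and $(Z'_i)$ are independent Galton--Watson processes with offspring distribution ${\rm Po}(d)$.

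We show by induction that $\max_a\Prob(Z_i=a)=O(d^{1/2-i})$ for $1\le i\le m$. This is clear for $i=1$. For $i\ge2$, w.o.p.\ $Z_i\ge d^2/2$, so let $a\ge d^2/2$. The function $\nu\mapsto\Prob({\rm Po}(\nu)=a)$ is unimodal, with integral $1$ and maximum $O(1/d)$. Hence $\sum_b\Prob({\rm Po}(db)=a)=O(1/d)$, which gives the induction step. It follows that
$$
\E\min\{1,L^2/X^2\}=O(Ld^{1/2-m}+r^{-3/2})=O(\mu_{k-1}^{-1/2}).
$$
Summing over all pairs, $\E\lambda_R=O(n^2/\Phi(r)+1)=O(r_*\log n)$. This proves the claim.

\smallskip
Call $R$ \emph{suitable} if it is admissible, $\lambda_R\le2K_1r_*\log n$ and $\eta_R\le\eps_n$, where $\eps_n\to0$ slowly. By the claim, (C2) and Markov's inequality, the random set is suitable with probability at least $1/3$. It shares more than $\alpha r/8$ vertices with a given admissible set with probability at most $2^{2r}\theta^{\alpha r/8}\le n^{-\alpha xr/10}$. Hence a maximal family $\mathcal F$ of suitable sets that are pairwise far apart has at least $n^{\alpha xr/10}/3$ members. Taking $K\ge40K_1/(\alpha x)$, we get $\max_{R\in\mathcal F}e^{\lambda_R}=o(|\mathcal F|)$.

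Let $\mathcal M_R\subseteq\mathcal N_R$ be the event that no small pair collides for $R$. By parts (i) and (iii) of Lemma~\ref{lem:nocoll},
$$
\Prob(\mathcal M_R)\ge(1-2\eta_R)\Prob(\mathcal N_R)=(1-o(1))e^{-\lambda_R}.
$$
Put $M=\sum_{R\in\mathcal F}e^{\lambda_R}\one_{\mathcal M_R}$. Then $\E M\ge(1-o(1))|\mathcal F|$, while parts (i) and (ii) of Lemma~\ref{lem:nocoll} give
$$
\E M^2\le(1+o(1))\Big(|\mathcal F|^2+\sum_{R\in\mathcal F}e^{\lambda_R}\Big)=(1+o(1))|\mathcal F|^2.
$$
So a.a.s.\ $M>0$. As w.o.p.\ all pairs are small, a.a.s.\ some member of $\mathcal F$ is multiset resolving, and $\bms(G)\le2Kr_*$.
\end{proof}

For $x\le1/6$, a random half of the vertices produces so few collisions that they can be repaired one at a time.

\begin{theorem}\label{thm:finite}
Suppose that $d=\Theta(n^x)$, where $x\le1/6$, and let $G\in G(n,p)$. Then a.a.s.\ $\bms(G)<\infty$.
\end{theorem}

\begin{proof}
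Here $k\ge6$ and $d^{k+1}=\Theta(n^{1+\eps})$ for some constant $\eps>0$. Let $R$ be a uniformly random subset of $V$. For typical $G$, Lemma~\ref{lem:random} applies with $W=V$, $\theta=1/2$ and $q=\Theta(d^{-k(k+1)/4})$. Call a pair $uv$ \emph{close} if $\|Y(u)-Y(v)\|_\infty\le2\log n$.

If $G$ is typical and $|g_k(u,v)|>d^{k/2}\log n$, then w.o.p.\ $uv$ is not close, by Chernoff's bound. If instead $|g_k(u,v)|\le d^{k/2}\log n$, then Lemma~\ref{lem:balls}(ii) gives
\begin{equation}\label{eq:gi}
|g_i(u,v)|=O(d^{(i-1)/2}\log n)\qquad\text{for all }1\le i<k.
\end{equation}
To bound the probability of \eqref{eq:gi}, expose the balls around $u$ and $v$ level by level, stopping if their sizes contradict typicality. At level $i$, reveal last the pairs between $D_{i-1}(u,\{u,v\})$ (which is $\{u\}$ for $i=1$) and $V\setminus B_{i-1}(\{u,v\})$. These do not affect $B_i(v)$, and they add to $|B_i(u)|$ a binomial variable with variance $\Theta(d^i)$. By \eqref{eq:anti}, the probability that $G$ is typical and \eqref{eq:gi} holds is $O((d^{-1/2}\log n)^{k-1})$.

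Let $X$ be the set of vertices that belong to close pairs. By the above, Lemma~\ref{lem:random}(i) and Markov's inequality, a.a.s.
$$
|X|d^k\le n^{2+o(1)}q\,d^{-(k-1)/2}d^k=n^{2+o(1)}d^{-(k+1)(k-2)/4}\le n^{1-\eps/2}.
$$
Also, $n^{3+o(1)}q^2=o(1)$, so by Lemma~\ref{lem:random}(ii) a.a.s.\ no vertex lies in two close pairs. Fix $G$ and $R$ with these properties and those of Lemma~\ref{lem:sets}.

By Lemma~\ref{lem:sets}(i), every nonempty $Z\subseteq X$ has a vertex $v$ with $|B_k(v)\setminus B_k(Z\setminus\{v\})|\ge d^k/2$. So we can order $X$ as $v_1,v_2,\dots$ in such a way that the disjoint sets
$$
E_i=B_k(v_i)\setminus B_k(\{v_1,\dots,v_{i-1}\})
$$
all have size at least $d^k/2$. Choose $w_i\in E_i$ uniformly and independently. For every vertex $z$, the expected number of the $w_i$ in $B_k(z)$ is at most $2|B_k(z)|/d^k=O(1)$. Hence there is a choice for which every ball $B_k(z)$ contains at most $\log n$ of them.

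Now go through $v_1,v_2,\dots$ in order. If the partner of $v_i$ in its close pair comes earlier and currently collides with $v_i$, switch the membership of $w_i$ in $R$. This changes $Y_k(v_i)$ and does not change the signature of any earlier vertex. So at the end no close pair collides. No coordinate of any signature has changed by more than $\log n$, so no other pair collides either.
\end{proof}

\section{Lower bounds}

To pass from signatures back to multisets, we need the diameter of $G(n,p)$.

\begin{lemma}[{\cite[Corollary~10.12]{Bol}}]\label{lem:diam}
Let $i\ge3$ be fixed. If $d^i/n-2\log n\to\infty$ and $d^{i-1}/n-2\log n\to-\infty$, then a.a.s.\ $G(n,p)$ has diameter $i$.
\end{lemma}

In particular, the diameter is a.a.s.\ $k+1$. In that case, two colliding vertices outside $R$ have the same multiset of distances to $R$. The main step is to show that no choice of $R$ makes collisions less likely than the heuristic of the introduction predicts.

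\begin{lemma}\label{lem:birthday}
Let $x\le10^{-3}$, let $r$ be moderate, and let $R=W$ have size $r$. Given a good core, each pair in $V'$ is a proper collision with probability $\Omega(1/\Phi(r))$.
\end{lemma}

\begin{proof}
Note that $R$ is admissible, by (C2). Fix a typical $G'$. For $v\in V'$, let $b_i=|B'_i(v)|$ and $\sigma(v)=b_{\ell-1}/d^{\ell-1}$. For $i<\ell-1$, \eqref{eq:rec} applied to $G'$ gives
$$
b_{i+1}=db_i(1+O(1/r))+O(d^{(i+1)/2}\log n).
$$
Therefore
\begin{equation}\label{eq:profile}
b_i=\sigma(v)d^i+O(d^i/r+d^{i/2})\qquad(0\le i<\ell).
\end{equation}
Let $V_1$ be the set of $v\in V'$ with $|\sigma(v)-1|\le K_0d^{-1/2}$, and put $V_1=\emptyset$ if $G'$ is not typical. By \eqref{eq:profile} with $i=1$, and Chebyshev's inequality for $b_1$, we have $\E|V_1|\ge n/2$ for a suitable constant $K_0$.

We first confine the reduced signatures of the vertices of $V_1$ to a set of size $O(\Phi(r))$. Here all probabilities are conditional on $G'$. Fix $v$. For $z\in S$, let $\tau_z$ be the least $i<\ell$ such that $z$ has a neighbour in $B'_i(v)$, with $\tau_z=\infty$ if there is none. The $\tau_z$ are independent, $\Prob(\tau_z\le i)=1-(1-p)^{b_i}$, and
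$$
Y_m^*(v)=\Big|\bigcup_{z\in S}\ \bigcup_{\tau_z\le i<\ell}\{w\in R:\ \dist_C(z,w)\le m-i-1\}\Big|.
$$
If $\tau_z=i$, then replacing $\tau_z$ by $\infty$ changes $Y_m^*(v)$ by at most $c_{m-i-1}(z)$, where $c_h=0$ for $h<0$. The Efron--Stein inequality (see~\cite[Theorem~3.1]{BLM}) states that a function $F$ of independent variables $\tau_z$ satisfies $\operatorname{Var}F\le\sum_z\E(F-F_z)^2$, for any functions $F_z$ not depending on $\tau_z$. Together with (C3), it gives
\begin{equation}\label{eq:var}
\operatorname{Var}Y_m^*(v)\le\sum_{i<\ell}pb_i\sum_{z\in S}c_{m-i-1}(z)^2=O(\mu_m).
\end{equation}

Next, let $\tilde v$ be a vertex with $|\sigma(v)-\sigma(\tilde v)|\le\mu_k^{-1/2}$, and let $\tilde b_i=|B'_i(\tilde v)|$. By \eqref{eq:profile}, $|b_i-\tilde b_i|=O(d^i\mu_k^{-1/2}+d^{i/2})$. Coupling the variables $\tau_z$ for $v$ and $\tilde v$ monotonically, we see that
$$
|\E Y_m^*(v)-\E Y_m^*(\tilde v)|\le\sum_{i<\ell}p|b_i-\tilde b_i|\sum_{z\in S}c_{m-i-1}(z).
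$$
By (C3), the sum $\sum_zc_h(z)$ is $O(rd^h)$, as its terms are integers. By the Cauchy--Schwarz inequality, it is also $O(\sqrt{|S|rd^h})$. We use the first bound for the term $d^i\mu_k^{-1/2}$ and the second for the term $d^{i/2}$. Since $p|S|=o(1)$, this yields
\begin{equation}\label{eq:mean}
|\E Y_m^*(v)-\E Y_m^*(\tilde v)|=O\left(\mu_m\mu_k^{-1/2}+\sqrt{p|S|\mu_m}\right)=O(\sqrt{\mu_m}).
\end{equation}

For $w\in R$ we have $\Prob(\rho(v,w)>k)=(1-p)^N$, where, with $b_i=0$ for $i<0$,
$$
N=\sum_{z\in S}b_{k-1-\dist_C(z,w)}=O(d^{k-1})
$$
by (C1). If $\alpha$ is small enough, then this probability is at least $2\alpha$, and so $v$ is open with probability at least $\alpha$.

Cover the range of $\sigma$ on $V_1$ by $O(\sqrt{\mu_{k-1}})$ intervals of length $\mu_k^{-1/2}$. By \eqref{eq:var}, \eqref{eq:mean} and Chebyshev's inequality, for each interval there is a box with $O(1/q)$ integer points that contains $Y^*(v)$ with probability at least $1-\alpha/2$, whenever $\sigma(v)$ lies in that interval. Let $\mathcal B$ be the set of integer points $\mathbf a$ of these boxes with $a_k\le(1-\alpha)r$. Write $\nu_v$ for the distribution of $Y^*(v)$. Then $|\mathcal B|=O(\Phi(r))$, and $\nu_v(\mathcal B)\ge\alpha/2$ for all $v\in V_1$. By the Cauchy--Schwarz inequality,
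$$
\sum_{u,v\in V_1}\sum_{\mathbf a\in\mathcal B}\nu_u(\mathbf a)\nu_v(\mathbf a)\ge\frac{(\alpha|V_1|/2)^2}{|\mathcal B|}=\Omega\left(\frac{|V_1|^2}{\Phi(r)}\right).
$$

If $B'_{\ell-1}(u)$ and $B'_{\ell-1}(v)$ are disjoint, then $Y^*(u)$ and $Y^*(v)$ are independent, and the inner sum is at most $\Prob(I(R,uv))$. There are $O(ns^2)=O(n^2r^{-3/2})$ other pairs $(u,v)$, and each contributes $O(q)$ by Lemma~\ref{lem:anti}(i). Note that $qr^{-3/2}=o(1/\Phi(r))$, since $q\Phi(r)=O(\sqrt r)$. We now average over $G'$, using $\E|V_1|^2\ge n^2/4$ and the symmetry of $V'$. This shows that $\Prob(I(R,uv))=\Omega(1/\Phi(r))$ for every pair.

Finally, apply Lemma~\ref{lem:anti}(i) conditionally on each possible detour from $u$ or $v$. By \eqref{eq:detour}, the probability that $I(R,uv)$ holds and $u$ or $v$ is not direct is $O(qr^{-3/2})=o(1/\Phi(r))$. As $uv$ is small w.o.p., the lemma follows.
\end{proof}

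Together with Theorem~\ref{thm:upper}, the next result gives Theorem~\ref{thm:main}(i).

\begin{theorem}\label{thm:lower}
Suppose that $d=\Theta(n^x)$, where $x\le10^{-3}$, and let $G\in G(n,p)$. Then a.a.s.\ $\bout(G)=\Omega(r_*)$.
\end{theorem}

\begin{proof}
Let $c>0$ be a small constant. By Lemma~\ref{lem:diam}, it is enough to show that a.a.s.\ every set $R$ of size $r$ with $1\le r\le cr_*$ leaves two colliding vertices outside $R$.

If $r$ is not moderate, then $q>n^{-0.49}$, and we use the counting argument of~\cite{EP}. In a typical graph, $\sum_vY_i(v)=O(rd^i)$. So at least $n/2$ vertices outside $R$ have $Y_i(v)=O(\mu_i)$ for every $i$. These vertices have only $O(q^{-2})=O(n^{0.98})$ possible signatures, so two of them collide.

Now let $r$ be moderate, put $W=R$, and condition on a good core. Choose a set $\Pi$ of $\lceil K\Phi(r)r\log n\rceil$ pairs in $V'$, with degrees as equal as possible. By Lemma~\ref{lem:birthday}, we can fix the constant $K$ so that $\lambda_R\ge3r\log n$. Such a set $\Pi$ exists if $c$ is small enough, because $\Phi(r)r\log n\le cn^2$. Also,
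$$
|\Pi|q=O(\sqrt{\mu_{k-1}}\,r\log n)=O(r^{3/2}).
$$
By Lemma~\ref{lem:nocoll}(i), there is no collision in $V'$ with probability at most $2n^{-3r}$. Hence the expected number of sets $R$ of moderate size $r\le cr_*$ that have a good core and no collision outside $R$ is at most $\sum_{r\ge1}2n^{-2r}=o(1)$. Since a.a.s.\ all cores are good, we are done.
\end{proof}

In the last range there are too few signatures, whatever the size of $R$. The following statement is slightly stronger than Theorem~\ref{thm:main}(iii).

\begin{theorem}\label{thm:infinite}
Suppose that $(3n\log n)^{1/3}\le d=o(\sqrt n)$, and let $G\in G(n,p)$. Then a.a.s.\ $\bms(G)=\infty$ and $\bout(G)=(1-o(1))n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:diam} we may assume that the diameter is $3$. Then the multiset of $v$ is determined by $Y_1(v)$, $Y_2(v)$ and whether $v\in R$. By \eqref{eq:spec}, a.a.s.\ for every $R$,
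\begin{equation}\label{eq:Y1}
\sum_v(Y_1(v)-p|R|)^2=\|\one_R+\bar A\one_R\|^2=O(dn).
\end{equation}
Let $M_{uv}$ be the indicator of $\dist(u,v)\le2$, let $\pi=1-(1-p)^d\le d^2/n$, and put $\bar M=M-\pi J$. For every $R$,
\begin{equation}\label{eq:Y2}
\sum_v(Y_2(v)-\pi|R|)^2=\|\bar M\one_R\|^2\le\sum_{u,w\in V}\Big|\sum_v\bar M_{uv}\bar M_{vw}\Big|.
\end{equation}

Fix $u\ne w$, and condition on the edges meeting $\{u,w\}$. Let $a$ and $b$ be the numbers of neighbours of $u$ and of $w$ outside $\{u,w\}$, and let $c$ be the number of their common neighbours. For $v\notin B_1(\{u,w\})$, the terms $\bar M_{uv}\bar M_{vw}$ are conditionally independent. The conditional means of $\bar M_{uv}$ and $\bar M_{vw}$ are $O(p|a-d|)$ and $O(p|b-d|)$, and their covariance lies in $[0,pc]$. Since $\bar M_{uv}^2\le M_{uv}+\pi^2$, each term has conditional second moment $O(p^2ab+pc+\pi^2)$.

We have $\E|a-d||b-d|=O(d)$, $\E ab\le d^2$ and $\E c\le d^2/n$. So the sum of these terms has expected absolute value
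$$
O\left(n(p^2d+pd^2/n)+\sqrt{n\cdot d^4/n^2}\right)=O(d^2/\sqrt n).
$$
For $v\in B_1(u)$ we have $|\bar M_{uv}\bar M_{vw}|\le M_{vw}+\pi$. Counting paths shows that $\E|B_1(u)\cap B_2(w)|=O(d^3/n)$, so these terms contribute $O(d^3/n)=O(d^2/\sqrt n)$ in expectation. The same holds for $v\in B_1(w)$. The pairs with $u=w$ contribute at most $n^2$ in total. Thus the right-hand side of \eqref{eq:Y2}, which does not depend on $R$, has expectation $O(n^{3/2}d^2)$.

Let $\omega\to\infty$ so slowly that $\omega d=o(\sqrt n)$. A.a.s.\ the right-hand side of \eqref{eq:Y2} is at most $\omega n^{3/2}d^2$. Then, by \eqref{eq:Y1} and \eqref{eq:Y2}, for every $R$ all but $O(n/\omega)$ vertices satisfy
$$
|Y_1(v)-p|R||\le\sqrt{\omega d}\qquad\text{and}\qquad|Y_2(v)-\pi|R||\le\omega n^{1/4}d.
$$
These vertices have only $O(\omega^{3/2}n^{1/4}d^{3/2})=o(n)$ different multisets. Hence no set is multiset resolving, and every outer multiset resolving set omits only $o(n)$ vertices.
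\end{proof}

\end{document}
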